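# A short proof of the Pulemotov–Rubinstein theorems on the homogeneous Ricci iteration

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pulemotov and Rubinstein classified the Ricci iterations on compact homogeneous spaces with two inequivalent isotropy summands. We reprove their theorem from one observation: modulo scaling, the Ricci operator is an increasing homeomorphism between two intervals, and the three cases of the theorem are the three possible positions of the left endpoint relative to its image. The same observation classifies the ancient iterations. We also give a short, self-contained proof of their existence and compactness theorem for maximal isotropy, and show that the iteration constructed in that proof converges.

## 1. Introduction

Let $G$ be a compact connected Lie group, $H$ a closed connected subgroup, and $M=G/H$, of dimension $n$. Fix an $\operatorname{Ad}(G)$-invariant inner product $Q$ on $\mathfrak g$ and put $\mathfrak m=\mathfrak h^\perp$. We identify the set $\mathcal M$ of $G$-invariant metrics on $M$ with the set of $\operatorname{Ad}(H)$-invariant inner products on $\mathfrak m$. Convergence of invariant forms on $\mathfrak m$ is the same as smooth convergence of the corresponding tensors on $M$. Let $\mathcal E\subset\mathcal M$ be the set of Einstein metrics.

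A *Ricci iteration* [R] is a sequence $(g_i)_{i\ge1}$ in $\mathcal M$ with $\operatorname{Ric}g_{i+1}=g_i$. We call it an iteration *from* $T\in\mathcal M$ if $g_1=cT$ for some $c>0$. An *ancient Ricci iteration* is a sequence $(\operatorname{Ric}^kT)_{k\ge0}$ all of whose terms lie in $\mathcal M$. We write $\mathcal M^{(\infty)}$ for the set of all such $T$.

### The theorems

In Theorems A and B, $\mathfrak m=\mathfrak m_1\oplus\mathfrak m_2$ is the sum of two inequivalent irreducible $H$-modules, of dimensions $d_1,d_2$. By Schur's lemma, the invariant symmetric forms are the forms $z_1Q_1+z_2Q_2$, where $Q_\nu$ is $Q|_{\mathfrak m_\nu}$ extended by zero. The *ratio* of such a metric is $z_1/z_2$. If $\mathcal E\neq\emptyset$, let $\alpha_-$ and $\alpha_+$ be the infimum and supremum of the ratios of Einstein metrics. We consider three cases.

- **(I)** $\mathfrak h$ is a maximal subalgebra of $\mathfrak g$.
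- **(II)** $\mathfrak k=\mathfrak h\oplus\mathfrak m_1$ is the Lie algebra of a connected Lie subgroup $K$, we have $Q([\mathfrak m_2,\mathfrak m_2],\mathfrak m_1)\ne0$, and $H$ acts trivially on $\mathfrak m_1$.
- **(III)** As in (II), but $H$ acts nontrivially on $\mathfrak m_1$.

The main theorem of Pulemotov and Rubinstein is the following.

**Theorem A** ([PR, Theorem 2.1]). *Let $T\in\mathcal M$ have ratio $t$.*

1. *In cases (I) and (II) there is exactly one Ricci iteration from $T$, and it converges to an Einstein metric. In case (II) the limit is the unique invariant Einstein metric with Einstein constant $1$.*
2. *In case (III) with $\mathcal E\ne\emptyset$, a Ricci iteration from $T$ exists if and only if $t\ge\alpha_-$. It is then unique and converges to an Einstein metric.*
3. *If $\mathcal E=\emptyset$, which can happen only in case (III), there is no Ricci iteration.*

We also prove their other two theorems.

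**Theorem B** ([PR, Theorem 2.4]). *If $\mathcal E=\emptyset$, then $\mathcal M^{(\infty)}=\emptyset$. Otherwise $\mathcal M^{(\infty)}$ consists of the metrics with ratio in $[\alpha_-,\alpha_+]$ in case (I), and in $(0,\alpha_+]$ in cases (II) and (III). In case (II), $\alpha_-=\alpha_+$.*

*For $T\in\mathcal M^{(\infty)}$, the metrics $\operatorname{Ric}^kT$ converge to an Einstein metric on $M$, except in case (II) with $T\notin\mathcal E$. In that case they converge to the pullback of an Einstein metric $g_E$ on $G/K$ under the projection $G/H\to G/K$, and $(M,\operatorname{Ric}^kT)\to(G/K,g_E)$ in the Gromov–Hausdorff topology.*

**Theorem C** ([PR, Theorem 2.6]). *Let $\mathfrak h$ be maximal in $\mathfrak g$, and let $\mathfrak m$ have any number $s\ge2$ of irreducible summands, equivalent or not. Then there is a Ricci iteration from every $T\in\mathcal M$. Every Ricci iteration and every ancient Ricci iteration is relatively compact in $\mathcal M$.*

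### Previous proofs

The only proof of Theorem A that I know is the one in [PR]. It imports the solvability of $\operatorname{Ric}g=cT$ from two results of Pulemotov: a variational existence theorem [P, Theorem 1.1] and a two-summand criterion [P, Proposition 3.1]. It also uses Bochner's theorem and the Wang–Ziller existence theorem for Einstein metrics [WZ]. In case (I), uniqueness comes from counting the positive roots of a quartic. Monotonicity of the ratio along the iteration comes from a six-part comparison lemma in case (I) and a separate eight-part lemma in the other cases [PR, Lemmas 4.8 and 4.10].

Theorem B is deduced in [PR] from these lemmas and two more. According to [PR], Walton obtained it independently, apart from case (II); I have not seen that work. The proof of Theorem C in [PR] uses [P, Theorem 1.1], a scalar curvature estimate [P, Lemma 2.4], Bochner's theorem, and an obstruction due to DeTurck–Koiso [DK] and Hamilton [H].

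The later paper [BPRZ] and the survey [BP] quote these results. In [BPRZ, Section 3] it is noted that, for Hopf fibrations, the arguments of [PR] can be run on explicit curvature formulas. Local convergence near Einstein metrics is studied in [BH].

### What is new

We study the Ricci operator itself instead of solving the prescribed curvature equation. On ratios it is a quotient $f=r_1/r_2$ of an increasing function by a decreasing one, so it is an increasing homeomorphism between intervals. Existence, uniqueness, monotonicity and convergence follow together, in all three cases and both time directions. None of the results listed above is used. The only geometric input to Theorem A is the textbook formula for the Ricci tensor, and the proof is complete at the end of Section 3.

The use of the ratio as a monotone quantity is due to [PR] and, for the Ricci flow, to Buzano [Bu]. Parts of our observation also appear in [PR]. In the non-maximal cases an explicit formula for $f^{-1}$ is differentiated in the proof of Lemma 4.10 there. The monotonicity of $r_1$ and $r_2$ is used in Lemma 4.12 there to check positivity along ancient iterations. What is new is that this monotonicity, with the endpoint values, proves the whole classification.

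For Theorem C we keep Pulemotov's variational principle [P] and Wang and Ziller's use of maximality [WZ], and we prove both. Normalizing the least eigenvalue reduces the required estimate to $\lambda_{m+1}\le C\lambda_m^2$. Continuity of $\operatorname{Ric}$ then replaces the obstruction theorem. Section 6 adds a convergence statement that appears to be new. It is not needed for Theorems A–C.

## 2. The Ricci tensor

Let $g\in\mathcal M$. Choose a $Q$-orthonormal basis $(e_i)$ of $\mathfrak m$ with $g(e_i,e_j)=\lambda_i\delta_{ij}$. The numbers $c_{ijk}=Q([e_i,e_j],e_k)$ are totally skew-symmetric. Put $\beta_i=|\operatorname{ad}e_i|_Q^2$, which is minus the Killing form evaluated on $(e_i,e_i)$. Since $G$ is unimodular, the standard formula [Be, Corollary 7.38] reads

$$
(\operatorname{Ric}g)(e_i,e_i)=\frac{\beta_i}2-\frac12\sum_{j,k}c_{ijk}^2\frac{\lambda_k}{\lambda_j}+\frac14\sum_{j,k}c_{ijk}^2\frac{\lambda_i^2}{\lambda_j\lambda_k}.\tag{1}
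$$

The map $\operatorname{ad}e_i$ is skew-symmetric and sends $\mathfrak h$ into $\mathfrak m$. Hence $\beta_i=2\zeta_i+\sum_{j,k}c_{ijk}^2$, where $\zeta_i=\big|(\operatorname{ad}e_i)|_{\mathfrak h}\big|_Q^2$ (cf. [WZ, Lemma 1.5]). Substituting this in (1) and symmetrizing in $j,k$ gives

$$
(\operatorname{Ric}g)(e_i,e_i)=\zeta_i+\frac14\sum_{j,k}c_{ijk}^2\,\frac{\lambda_i^2-(\lambda_j-\lambda_k)^2}{\lambda_j\lambda_k}.\tag{2}
$$

## 3. Proof of Theorem A

### The interval map

The Ricci tensor is scale invariant, so all metrics of ratio $t$ have the same Ricci tensor
$$R(t)=r_1(t)Q_1+r_2(t)Q_2 .$$
Take a basis adapted to $\mathfrak m_1\oplus\mathfrak m_2$, set $\lambda_i=t$ on $\mathfrak m_1$ and $\lambda_i=1$ on $\mathfrak m_2$, and sum (2) over each summand:

$$
\begin{aligned}
4d_1\,r_1(t)&=A_1+p\,t^2+2q\,(2-1/t),\\
4d_2\,r_2(t)&=A_2+q/t^2+2p\,(2-t).
\end{aligned}\tag{3}
$$

The constants are nonnegative:
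$$
p=\sum_{\substack{e_i\in\mathfrak m_1\\ e_j,e_k\in\mathfrak m_2}}c_{ijk}^2,\qquad
q=\sum_{\substack{e_i\in\mathfrak m_2\\ e_j,e_k\in\mathfrak m_1}}c_{ijk}^2,\qquad
A_\nu=4\sum_{e_i\in\mathfrak m_\nu}\zeta_i+\sum_{e_i,e_j,e_k\in\mathfrak m_\nu}c_{ijk}^2 .
$$
We have $q=0$ exactly when $\mathfrak h\oplus\mathfrak m_1$ is a subalgebra, and $p=0$ exactly when $\mathfrak h\oplus\mathfrak m_2$ is. So $p>0$ in all three cases, and $q>0$ exactly in case (I). In case (II), irreducibility forces $d_1=1$, so $A_1=0$. In case (III), $A_1>0$ because $H$ is connected.

By (3), **$r_1$ is strictly increasing, $r_2$ is strictly decreasing, and both are positive at $t=1$.**

Since $r_2\to-\infty$ as $t\to\infty$, it has a zero $b>1$. If $q>0$, then $r_1\to-\infty$ as $t\to0$, and we let $a\in(0,1)$ be its zero. If $q=0$, then $r_1>0$ on $(0,\infty)$, both functions extend continuously to $0$, and we put $a=0$. Thus $R(t)$ is a metric exactly when $a<t<b$. Its ratio $r_1/r_2$ extends to an increasing homeomorphism of compact intervals
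$$
f=r_1/r_2:\ [a,b]\longrightarrow[f(a),\infty].
$$
At the right endpoint, $f(b)=\infty>b$. At the left endpoint,

$$
\text{(I)}\ \ f(a)=0<a,\qquad\quad\text{(II)}\ \ f(a)=a=0,\qquad\quad\text{(III)}\ \ f(a)>a=0.\tag{4}
$$

In particular, for $t,t'\in(0,\infty)$, the tensor $R(t)$ is a metric of ratio $t'$ if and only if $t\in[a,b]$ and $f(t)=t'$.

### Fixed points

Since $r_1>0$ on $[1,\infty)$ and $r_2>0$ on $(0,1]$, every invariant Einstein metric has positive Einstein constant. So the ratios of Einstein metrics are exactly the positive fixed points of $f$. By (4), $0$ is a fixed point only in case (II). In that case
$$
\frac{f(t)}t=\frac{d_2}{d_1}\cdot\frac{pt}{A_2+2p(2-t)}
$$
increases strictly from $0$ to $\infty$ on $(0,b)$. So there is exactly one positive fixed point $\alpha$, and

$$
f(t)<t\quad\text{for }0<t<\alpha\qquad\text{in case (II).}\tag{5}
$$

The fixed point set of $f$ is compact. Hence in every case with $\mathcal E\neq\emptyset$, the numbers $\alpha_-$ and $\alpha_+$ are the least and greatest positive fixed points.

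### Orbits

Let $F$ be $f$ or $f^{-1}$. Call the $F$-orbit of $t\in(0,\infty)$ *complete* if $F^k(t)$ is defined for all $k\ge0$. Since $F$ is strictly increasing, a complete orbit is constant or strictly monotone. In particular it never reaches $0$ or $\infty$. Since $F$ is continuous on a compact domain, we obtain:

$(*)$ *Every complete orbit stays in $(0,\infty)$ and converges monotonically to a fixed point of $f$.*

If $(g_i)$ is a Ricci iteration with ratios $t_i$, then

$$
t_{i+1}=f^{-1}(t_i),\qquad g_i=R(t_{i+1}).\tag{6}
$$

Conversely, given a complete $f^{-1}$-orbit $(t_i)$, define $g_i$ by (6). Then $g_i$ is a metric of ratio $t_i$, so $\operatorname{Ric}g_{i+1}=R(t_{i+1})=g_i$.

Hence *a Ricci iteration from $T$ exists if and only if the $f^{-1}$-orbit of its ratio $t$ is complete, and it is then unique.* If the limit $t_\infty$ of this orbit is positive, then $g_i\to R(t_\infty)$, which is an Einstein metric with Einstein constant $1$.

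### The three cases

In cases (I) and (II), $f^{-1}$ maps $[0,\infty]$ into itself, so every $f^{-1}$-orbit is complete. Its limit is positive in case (I), because $0$ is not fixed. In case (II), (5) gives $f^{-1}(t)>t$ on $(0,\alpha)$. So the limit is not $0$, and must be $\alpha$. The metric $R(\alpha)$ is the only solution of $\operatorname{Ric}g=g$ in $\mathcal M$. This proves part 1, and shows that $\mathcal E\ne\emptyset$ in these two cases.

In case (III) all fixed points are positive. If there are none, then by $(*)$ there is no complete orbit. This proves part 3. Otherwise $f^{-1}$ maps $[\alpha_-,\infty]$ into itself, so the orbit of every $t\ge\alpha_-$ is complete. On $[0,\alpha_-)$ we have $f(t)>t$, since $f(0)>0$ and this interval contains no fixed point. A complete $f^{-1}$-orbit starting there would decrease to a fixed point below $\alpha_-$, which is impossible. This proves part 2. $\qquad\blacksquare$

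## 4. Proof of Theorem B

A metric $T$ of ratio $t$ lies in $\mathcal M^{(\infty)}$ if and only if the $f$-orbit of $t$ is complete. In that case $\operatorname{Ric}^{k+1}T=R(f^k(t))$. If $\mathcal E=\emptyset$, then $f$ has no fixed point, so no orbit is complete.

Otherwise let $J=[\alpha_-,\alpha_+]$ in case (I), and $J=[0,\alpha_+]$ in cases (II) and (III). Then $f(J)\subset J$, so orbits starting in $J$ are complete. We have $f(t)>t$ on $(\alpha_+,b]$, because $f(b)>b$. In case (I) we have $f(t)<t$ on $[a,\alpha_-)$, because $f(a)<a$. So an orbit starting outside $J$ moves away from all fixed points, and by $(*)$ it is not complete. This determines $\mathcal M^{(\infty)}$.

By $(*)$ and (5), a complete $f$-orbit converges to a positive fixed point, except in case (II) with $t<\alpha$. Apart from that case, $\operatorname{Ric}^kT$ therefore converges to an Einstein metric. In the exceptional case $f^k(t)\to0$, and
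$$\operatorname{Ric}^kT\to R(0)=r_2(0)\,Q_2,\qquad r_2(0)>0 .$$

It remains to interpret this limit. The normalizer of $\mathfrak k$ in $\mathfrak g$ is an $H$-module containing $\mathfrak k$. It is not $\mathfrak g$, since $p>0$, so it is $\mathfrak k$. Thus $K$ is the identity component of $N_G(\mathfrak k)$ and is closed. The space $G/K$ is isotropy irreducible, so $r_2(0)Q_2$ defines an Einstein metric $g_E$ on it. Its pullback under $\pi:G/H\to G/K$ is $R(0)$.

Finally, $\pi:(M,uQ_1+vQ_2)\to(G/K,vQ_2)$ is a Riemannian submersion. Its fibres have intrinsic diameter $D\sqrt u$, where $D=\operatorname{diam}(K/H,Q_1)$. Lifting minimizing geodesics horizontally gives
$$d(\pi y,\pi y')\le d(y,y')\le d(\pi y,\pi y')+D\sqrt u\qquad(y,y'\in M).$$
Along our sequence $u\to0$ and $v\to r_2(0)$. Gromov–Hausdorff convergence follows. $\qquad\blacksquare$

## 5. Proof of Theorem C

Now $\mathfrak h$ is maximal and $\mathfrak m$ is reducible. Write $S$ for scalar curvature, and order the eigenvalues of $g\in\mathcal M$ as $\lambda_1\le\dots\le\lambda_n$.

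**Step 1: $\operatorname{Ric}g\neq0$ for all $g\in\mathcal M$, and $S(Q|_{\mathfrak m})>0$.** If $\lambda_i=\lambda_n$, every fraction in (2) is positive. So $(\operatorname{Ric}g)(e_i,e_i)>0$ unless $\operatorname{ad}e_i=0$. The latter would make $\mathfrak h\oplus\mathbb Re_i$ a subalgebra, contradicting maximality. For $g=Q|_{\mathfrak m}$ this argument applies to every $i$.

**Step 2: the set $\Omega=\{g\in\mathcal M:\lambda_1=1,\ S(g)\ge0\}$ is compact.** For an $H$-submodule $0\ne V\subsetneq\mathfrak m$, consider the component $V\times V\to\mathfrak m\cap V^\perp$ of the bracket. It is nonzero, since $\mathfrak h\oplus V$ is not a subalgebra. These submodules form a closed subset of a finite union of Grassmannians. So the squared norm of this component is at least some $\delta>0$ independent of $V$.

Taking the trace of (1) gives
$$
S(g)=\frac12\sum_i\frac{\beta_i}{\lambda_i}-\frac14\sum_{i,j,k}c_{ijk}^2\frac{\lambda_k}{\lambda_i\lambda_j}.
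$$
Let $g\in\Omega$. If $\lambda_m<\lambda_{m+1}$, then $V=\operatorname{span}(e_1,\dots,e_m)$ is a sum of eigenspaces, hence a submodule. Therefore
$$
\delta\,\frac{\lambda_{m+1}}{\lambda_m^2}\le\sum_{i,j\le m<k}c_{ijk}^2\frac{\lambda_k}{\lambda_i\lambda_j}\le2\sum_i\beta_i .
$$
The last sum does not depend on the basis. So $\lambda_{m+1}\le C\lambda_m^2$ for all $m$, with $C\geq1$ independent of $g$. Thus $\Omega$ is bounded. It is also closed in the space of invariant symmetric forms, so it is compact.

**Step 3: relative compactness.** The set $\operatorname{Ric}(\Omega)$ is compact and, by Step 1, does not contain $0$. The cone $[0,\infty)\cdot\Omega$ is closed, because $\Omega$ is compact and does not contain $0$. This cone lies in $\mathcal M\cup\{0\}$. Hence
$$\operatorname{Ric}(\Omega)\cap\big([0,\infty)\cdot\Omega\big)$$
is a compact subset of $\mathcal M$.

In a Ricci iteration, ancient or not, each term $g$ after the first has positive Ricci curvature and equals $\operatorname{Ric}h$ for some $h\in\mathcal M$. Then $S(g)>0$ and $S(h)>0$, so $g$ and $h$ are positive multiples of elements of $\Omega$. Thus $g$ lies in the compact set above.

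**Step 4: existence.** Let $T\in\mathcal M$. The function $h\mapsto S(h)/\operatorname{tr}_hT$ on $\mathcal M$ is scale invariant. By Steps 1 and 2 it attains a positive maximum $c$ at some $g\in\Omega$. So $h\mapsto S(h)-c\operatorname{tr}_hT$ attains its maximum, zero, at $g$.

The first variation of scalar curvature in a direction $w$ is $-\langle\operatorname{Ric}g,w\rangle_g$ plus a divergence [Be, Theorem 1.174]. For invariant $w$ the divergence is a constant with integral zero, so it vanishes. The variation of $\operatorname{tr}_gT$ is $-\langle T,w\rangle_g$. Hence $\langle\operatorname{Ric}g-cT,w\rangle_g=0$ for all invariant symmetric $w$, and $\operatorname{Ric}g=cT$.

Starting with $T_1=T$ and repeating this construction gives $T_{i+1}\in\mathcal M$ and $c_i>0$ with $\operatorname{Ric}T_{i+1}=c_iT_i$. Then $g_i=c_iT_i$ is a Ricci iteration from $T$. $\qquad\blacksquare$

## 6. A complement: convergence for any number of summands

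**Proposition D.** *Under the hypotheses of Theorem C, every iteration constructed in Step 4 converges to an Einstein metric.*

In particular, if the Ricci iteration from $T$ is unique, then it converges. This is [PR, Conjecture 2.11(i)] when uniqueness is understood as in Theorem A, that is, among iterations starting at positive multiples of $T$.

We use the Łojasiewicz inequality [L]: if $E$ is real analytic near a point $g_*$ of a Euclidean space, then $|E-E(g_*)|^\theta\le C|dE|$ near $g_*$, for some $\theta\in(0,1)$ and $C>0$. The summation argument below is the standard one for proximal algorithms [AB].

*Proof.* By construction, $S(h)\le\operatorname{tr}_hg_i$ for all $h\in\mathcal M$. Taking $h=g_i$ gives $S(g_i)\le n$. On $\{S>0\}$ consider the analytic function
$$
E(g)=\log\frac{S(g)}n+\frac1n\log{\det}_Q\,g,\qquad dE_g(w)=-\frac{\langle\operatorname{Ric}^\circ g,w\rangle_g}{S(g)},
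$$
where $\operatorname{Ric}^\circ$ is the trace-free Ricci tensor. Put $\varepsilon_i=|\operatorname{Ric}^\circ g_i|_{g_i}$. Below, $i\ge2$, and $\kappa,\kappa',C$ denote positive constants independent of $i$.

Let $\mu_1,\dots,\mu_n$ be the eigenvalues of $g_i=\operatorname{Ric}g_{i+1}$ relative to $g_{i+1}$. By Theorem C they lie in a fixed compact subinterval of $(0,\infty)$. Their mean is $\bar\mu=S(g_{i+1})/n$, and $\sum_j(\mu_j-\bar\mu)^2=\varepsilon_{i+1}^2$. Using $S(g_i)\le n$ and then the uniform concavity of $\log$ on that interval, we get

$$
E(g_{i+1})-E(g_i)\ \ge\ \log\bar\mu-\frac1n\sum_j\log\mu_j\ \ge\ \kappa\,\varepsilon_{i+1}^2 .\tag{7}
$$

The $g_i$ stay in a compact subset of $\{S>0\}$, so $E(g_i)$ increases to a finite limit $E_\infty$. Put $D_i=E_\infty-E(g_i)$.

We claim that $\sum\varepsilon_i<\infty$. If some $D_i$ is zero, this follows from (7). Otherwise, cover the compact set of limit points of $(g_i)$, on which $E=E_\infty$, by finitely many Łojasiewicz neighbourhoods. Taking the largest exponent gives $0<D_i^\theta\le C\varepsilon_i$ for large $i$. By concavity of $x^{1-\theta}$ and (7),
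$$
D_i^{1-\theta}-D_{i+1}^{1-\theta}\ \ge\ (1-\theta)\frac{D_i-D_{i+1}}{D_i^\theta}\ \ge\ \kappa'\frac{\varepsilon_{i+1}^2}{\varepsilon_i}\ \ge\ \kappa'(2\varepsilon_{i+1}-\varepsilon_i).
$$
Summing over $i$ proves the claim.

Since $g_i=\bar\mu\,g_{i+1}+\operatorname{Ric}^\circ g_{i+1}$, the normalized metrics $\hat g_i=g_i/|g_i|_Q$ satisfy $|\hat g_i-\hat g_{i+1}|_Q\le C\varepsilon_{i+1}$. So they converge, and by Theorem C their limit is in $\mathcal M$. Then $g_i=\operatorname{Ric}\hat g_{i+1}$ converges too. Its limit $g_\infty$ lies in $\mathcal M$, again by Theorem C, and satisfies $\operatorname{Ric}g_\infty=g_\infty$. $\qquad\blacksquare$
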